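\documentclass[runningheads]{llncs}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}
\newcommand{\rank}{\mathit{rank}}
\newcommand{\cell}{\mathit{cell}}

\begin{document}
\mainmatter

\title{A Short Proof that Rank Two Inhabitation\\
is Decidable and EXPTIME-hard}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{A Short Proof for Rank Two Inhabitation}
\institute{}
\maketitle

\begin{abstract}
We give a short proof of Ku\'smierek's theorem that inhabitation of rank two
intersection types is decidable and EXPTIME-hard. Tuples of types are read as
propositional formulae, and one soundness lemma serves both halves of the
theorem. The proof uses no normal forms, no proof search and no alternating
machines.
\end{abstract}

\noindent\textbf{Keywords:} lambda calculus, intersection types, inhabitation,
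Kripke model, Horn clause

\subsection*{Introduction}

A type is \emph{inhabited} if it can be assigned to some closed lambda term.
Deciding this is PSPACE-complete for simple types (see~\cite{statman}) and
impossible for intersection types (see~\cite{urzy99}). The rank of a type,
introduced by Leivant in~\cite{leivant}, gives a scale between the two cases.

D.~Ku\'smierek proved in~\cite{kusmierek} that the problem for rank two is
decidable and EXPTIME-hard. His decision procedure is an alternating search
for a common inhabitant of several judgements. To justify it one needs
normalization of typable terms, a passage from normal to long solutions,
completeness of the search for long solutions, and a termination argument.
His lower bound rests on the equality APSPACE~=~EXPTIME, and matches
inhabitants with computations of an alternating machine, case by case.

P.~Urzyczyn showed in~\cite{urzy09} that rank two is in fact
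EXPSPACE-complete, using an intermediate machine model for the hardness, and
that rank three is undecidable. In~\cite{dr17} the search procedure is
extended to calculi of bounded dimension. For applicative terms, J.~Rehof and
P.~Urzyczyn obtained EXPTIME-hardness in~\cite{ru11} from the intersection
problem for tree automata. On that route the simulation of alternating
machines is contained in the theorem about automata (see~\cite{seidl}).

We prove both halves of Ku\'smierek's theorem, for all types of rank at most
two, from the typing rules and the definition of EXPTIME alone. (We do not
reprove EXPSPACE-hardness.) The idea is to read a column of $n$ types as a
propositional formula. An induction on derivations shows that the typing rules
are sound for this reading. A second induction shows that in rank two every
empty type has a finite countermodel, which gives decidability. For the lower
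bound we let the $i$-th row carry the $i$-th bit of every number. The
intersection of the $0$--$1$ instances of a Horn clause then stands for all
its instances by $n$-bit numbers, and we can write down the usual clause for
one step of a deterministic machine. By soundness, no analysis of inhabitants
is needed: we only observe that the clauses are true.

Several ingredients are borrowed. Simultaneous judgements and the binary
counter come from~\cite{kusmierek}. The closest work on the semantic side is
that of A.~Dudenhefner and P.~Urzyczyn~\cite{du21}, to whom Kripke semantics
for inhabitation of intersection types is due. They prove completeness for the
unrestricted, undecidable system by means of games. The induction in
Lemma~\ref{lem:counter} follows the pattern of normalization by evaluation
(see~\cite{bs91}). The Horn clauses are those of the standard hardness proof
for Datalog (see~\cite{degv}), and replacing a type scheme by the intersection
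of its instances is familiar from~\cite{bcl}. What we add is that ordinary
finite propositional models suffice in rank two, and that, with rows used as
address bits, the same semantics verifies the lower bound.

\section{Basics}

\subsection{Intersection Types}

Types are built from type variables with $\to$ and $\cap$, and are taken up to
associativity, commutativity and idempotence of $\cap$. Every type is thus the
intersection of a unique finite non-empty set of variables and arrow types,
called its \emph{components}. We write types without repeated components, and
$|\tau|$ is the number of symbols in $\tau$. The \emph{subformulae} of $\tau$
are $\tau$ and the types obtained from it by repeatedly passing to a component
or to one side of an arrow. The system is that of~\cite{kusmierek}:
\[
\begin{array}{c}
(\mathrm{VAR})\ \ \Gamma, x:\alpha \vdash x:\alpha
\\[3mm]
(E{\to})\ \dfrac{\Gamma\vdash M:\alpha\to\beta \quad \Gamma\vdash N:\alpha}
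                {\Gamma\vdash MN:\beta}
\qquad
(I{\to})\ \dfrac{\Gamma,x:\alpha\vdash M:\beta}
                {\Gamma\vdash\lambda x.M:\alpha\to\beta}
\\[5mm]
(E\cap)\ \dfrac{\Gamma\vdash M:\alpha\cap\beta}{\Gamma\vdash M:\alpha}
\qquad
(I\cap)\ \dfrac{\Gamma\vdash M:\alpha \quad \Gamma\vdash M:\beta}
               {\Gamma\vdash M:\alpha\cap\beta}
\end{array}
\]
We freely rename bound variables and add unused declarations (weakening).

\subsection{The Rank of a Type}

\begin{df}\rm
A type is \emph{simple} if it does not contain $\cap$. Simple types have
\emph{rank} zero, and for the remaining types (see~\cite{leivant})
\begin{align*}
\rank(\alpha\cap\beta)&=\max(1,\rank(\alpha),\rank(\beta)),\\
\rank(\alpha\to\beta)&=\max(1+\rank(\alpha),\rank(\beta)).
\end{align*}
\end{df}
Passing to a subformula does not increase the rank. If $\alpha\to\beta$ has
rank at most $r+1$, where $r\ge 0$, then $\alpha$ has rank at most $r$.

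\subsection{Columns}

A \emph{column} with $n$ rows is a tuple $s=(s_1,\ldots,s_n)$ of types. Its
size is the sum of the sizes of its entries. We write $u\to v$ for the column
$(u_1\to v_1,\ldots,u_n\to v_n)$.

\begin{df}\rm
A \emph{component} of a column $s$ is a column obtained by choosing,
independently for each $i$, one component of $s_i$. A column is
\begin{itemize}
\item \emph{compound}, if some entry has more than one component;
\item an \emph{arrow}, if it has the form $u\to v$;
\item \emph{atomic} otherwise.
\end{itemize}
\end{df}
So an atomic column has a type variable in at least one row, and may have
arrow types in the others. The components of a compound column are smaller
than the column. Any other column is its own only component.

From now on an environment $\Gamma$ assigns columns with $n$ rows to finitely
many variables. Its $i$-th row $\Gamma_i$ is an ordinary environment. We write
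$\Gamma\vdash M:s$ if $\Gamma_i\vdash M:s_i$ for all $i$, and we write
$\Gamma\vdash s$ if there is such a term $M$.

\begin{fact}\label{fact:rules}\
\begin{enumerate}
\item[\rm(a)] If $s$ is declared in $\Gamma$, then $\Gamma\vdash s$.
\item[\rm(b)] If $\Gamma\vdash s$, then $\Gamma\vdash s'$ for every component
$s'$ of $s$.
\item[\rm(c)] If $\Gamma\vdash u\to v$ and $\Gamma\vdash u$, then
$\Gamma\vdash v$.
\item[\rm(d)] For $x$ not declared in $\Gamma$, we have $\Gamma\vdash u\to v$
if and only if $\Gamma,x:u\vdash v$.
\end{enumerate}
\end{fact}
\paragraph{Proof.}
Apply the typing rules in each row. In (d), pass from $M$ to $Mx$ in one
direction and from $N$ to $\lambda x.N$ in the other. \qed

\section{Decidability of the Inhabitation Problem}

\subsection{Atomic Goals}

\begin{lem}\label{lem:atomic}
From a type $\tau$ of rank at most two one can compute an environment
$\Gamma$, whose entries have rank at most one, and an atomic column $g$, such
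that $\tau$ is inhabited if and only if $\Gamma\vdash g$.
\end{lem}
\paragraph{Proof.}
Start with one row, $\Gamma=\emptyset$ and $g=(\tau)$. Until $g$ is atomic,
repeat the following.
\begin{itemize}
\item If some $g_i$ has several components, replace the row $(\Gamma_i,g_i)$
by the rows $(\Gamma_i,\alpha)$, one for each component $\alpha$ of $g_i$.
\item If $g=u\to v$, add a fresh declaration $x:u$ to $\Gamma$ and replace $g$
by $v$.
\end{itemize}
Neither step changes whether $\Gamma\vdash g$ holds: the first by $(I\cap)$
and $(E\cap)$, the second by Fact~\ref{fact:rules}(d). Both decrease the size
of $g$. The entries of $g$ always have rank at most two, so those of $u$ have
rank at most one. \qed

\subsection{Soundness}

The number of rows is now fixed. We treat atomic columns as propositional
variables, arrows as implications, and compound columns as conjunctions.

\begin{df}\rm
A \emph{model} is a partially ordered set of \emph{worlds} with a relation
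$w\Vdash s$ (``$w$ forces $s$'') between worlds and atomic columns, such that
$w\Vdash s$ and $w\le w'$ imply $w'\Vdash s$. The relation is extended to all
columns by induction on size:
\begin{itemize}
\item $w\Vdash u\to v$ if and only if every $w'\ge w$ which forces $u$ also
forces $v$;
\item $w$ forces a compound column if and only if it forces all its components.
\end{itemize}
We write $w\Vdash\Gamma$ if $w$ forces every column declared in $\Gamma$.
\end{df}
By induction, any column forced in $w$ is forced in all $w'\ge w$. Also, a
column of any kind is forced exactly when all its components are. Hence, for
three columns which differ only in the displayed row,
\begin{equation}\label{eq:cap}
w\Vdash(\ldots,\alpha\cap\beta,\ldots)
\quad\text{iff}\quad
w\Vdash(\ldots,\alpha,\ldots)\ \text{ and }\ w\Vdash(\ldots,\beta,\ldots).
\end{equation}
In the next lemma the term and the ranks are arbitrary.

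\begin{lem}\label{lem:sound}
In every model, if $\Gamma\vdash M:s$ and $w\Vdash\Gamma$, then $w\Vdash s$.
\end{lem}
\paragraph{Proof.}
By induction on the total size of the $n$ derivations of
$\Gamma_i\vdash M:s_i$. If one of them ends with $(I\cap)$ or $(E\cap)$,
replace it by the derivation of each of its premises in turn, and use the
induction hypothesis and~(\ref{eq:cap}). Otherwise all $n$ derivations end
with the same rule, because they type the same term.
\begin{itemize}
\item $M=x$. Then $s$ is declared in $\Gamma$, so $w\Vdash s$.
\item $M=PQ$. The premises are $\Gamma\vdash P:u\to s$ and $\Gamma\vdash Q:u$,
for some column~$u$. By induction $w$ forces $u\to s$ and $u$, hence also $s$.
\item $M=\lambda x.P$. Then $s=u\to v$ and the premises are
$\Gamma,x:u\vdash P:v$. A world $w'\ge w$ which forces $u$ forces
$\Gamma,x:u$, so by induction it forces $v$. \qed
\end{itemize}

\section{Finite Countermodels}

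Let the entries of $\Gamma$ have rank at most one. Denote by $C$ the finite
set of columns whose entries are subformulae of entries of $\Gamma$, and by
$C_0$ the set of those columns in $C$ whose entries are all simple. The
assumption on rank is used only in this form:
\begin{equation}\label{eq:rank}
\text{if } u\to v\in C, \text{ then } u\in C_0.
\end{equation}

\begin{lem}\label{lem:counter}
If $g$ is atomic and $\Gamma\nvdash g$, then there is a model whose worlds are
the subsets of $C_0$, ordered by inclusion, in which $\emptyset\Vdash\Gamma$
and $\emptyset\nVdash g$.
\end{lem}
\paragraph{Proof.}
Choose a fresh variable $x_u$ for each $u\in C_0$, and for $w\subseteq C_0$
put $\Gamma^w=\Gamma\cup\{x_u:u\mid u\in w\}$. For atomic $s$ let $w\Vdash s$
mean $\Gamma^w\vdash s$. By weakening this is a model, and
$\emptyset\nVdash g$. We claim that for all $s\in C$ and all $w$:
\begin{enumerate}
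\item[(i)] if $\Gamma^w\vdash s$, then $w\Vdash s$;
\item[(ii)] if $s\in C_0$ and $w\Vdash s$, then $\Gamma^w\vdash s$.
\end{enumerate}
This suffices, since (i) and Fact~\ref{fact:rules}(a) give
$\emptyset\Vdash\Gamma$.

We use induction on the size of $s$. For atomic $s$ both parts hold by
definition. For compound $s$, part (i) follows from Fact~\ref{fact:rules}(b)
and the induction hypothesis, and (ii) is void because $s\notin C_0$. Let
$s=u\to v$. Then $u\in C_0$ by~(\ref{eq:rank}).
\begin{enumerate}
\item[(i)] Let $\Gamma^w\vdash u\to v$, and let $w'\supseteq w$ force $u$.
Then $\Gamma^{w'}\vdash u$ by (ii) for $u$. Weakening and
Fact~\ref{fact:rules}(c) give $\Gamma^{w'}\vdash v$, so $w'\Vdash v$ by (i)
for $v$.
\item[(ii)] Let $s\in C_0$ and $w\Vdash u\to v$. The world $w'=w\cup\{u\}$
forces $u$ by (i) for $u$, so it forces $v$. As $v\in C_0$, we get
$\Gamma^{w'}\vdash v$ by (ii) for $v$. Now Fact~\ref{fact:rules}(d), preceded
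by weakening if $u\in w$, gives $\Gamma^w\vdash u\to v$. \qed
\end{enumerate}

\subsection{The Decidability}

\begin{thm}\label{thm:dec}
It is decidable whether a given type of rank at most two is inhabited.
\end{thm}
\paragraph{Proof.}
Compute $\Gamma$ and $g$ by Lemma~\ref{lem:atomic}. By Lemmas~\ref{lem:sound}
and~\ref{lem:counter}, the type is empty if and only if
$\emptyset\Vdash\Gamma$ and $\emptyset\nVdash g$ in some model on the subsets
of $C_0$. This condition can be evaluated once we know which worlds force the
atomic columns in $C\cup\{g\}$. There are finitely many possibilities, and we
try them all. \qed

\section{The Lower Bound}

\subsection{Columns with Exponentially Many Components}\label{sec:succ}

We begin with an example, which will also be a part of the reduction. Fix $n$.
For a number $0\le k<2^n$, let $k_1,\ldots,k_n$ be its bits, the least
significant first. With a symbol $R$ we associate four type variables
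$R(0,0)$, $R(0,1)$, $R(1,0)$, $R(1,1)$, different for different symbols. For
$0\le k,m<2^n$ we define the atomic column
\[
R[k,m]=\bigl(R(k_1,m_1),\ldots,R(k_n,m_n)\bigr).
\]
This column determines $R$, $k$ and $m$.

Take a symbol $S$ and let $E=S(0,0)\cap S(1,1)$. For $j=1,\ldots,n$, the
$j$-th \emph{successor column} has $S(1,0)$ in the rows $i<j$, has $S(0,1)$ in
row $j$, and has $E$ in the rows $i>j$. For $n=3$ these columns are
\[
\begin{pmatrix}S(0,1)\\E\\E\end{pmatrix},\qquad
\begin{pmatrix}S(1,0)\\S(0,1)\\E\end{pmatrix},\qquad
\begin{pmatrix}S(1,0)\\S(1,0)\\S(0,1)\end{pmatrix},
\]
and the middle one has the components $S[1,2]$ and $S[5,6]$. In general, the
components of the $j$-th column are the $S[k,k+1]$ such that the lowest zero
bit of $k$ is $k_j$. Together, the $n$ successor columns have as components
exactly the $S[k,k+1]$ with $0\le k<2^n-1$.

\subsection{EXPTIME-hardness}

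\begin{thm}\label{thm:hard}
Every language in {\rm EXPTIME} reduces in polynomial time to the inhabitation
problem for types of rank two.
\end{thm}
\paragraph{Proof.}
Fix a language $L$ in EXPTIME. Given a word $y$, we construct a deterministic
Turing machine with one two-way infinite tape. Started on the blank tape, it
marks its initial cell, writes $y$, and runs the algorithm for $L$. If the
answer is positive, it returns to the initial cell, erases it, and stays there
forever in a state $q_{acc}$ used for nothing else. If this happens at all, it
happens within $T$ steps, where $T\ge 1$ is exponential in a polynomial of
$|y|$. Both the machine and the binary notation of $T$ are computable in
polynomial time.

The \emph{content} of a cell is its tape symbol, paired with the state if the
head is there. Let $A$ be the set of possible contents. It includes the blank
$\square$, the initial content $h=(q_0,\square)$, and $z=(q_{acc},\square)$.
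Number the cells by integers so that the initial one has number $T$, and let
$\cell(t,p)$ be the content of cell $p$ after $t$ steps. The transition table
gives a function $f:A^3\to A$ such that
\[
\begin{array}{c}
\cell(0,T)=h,\qquad \cell(0,p)=\square\ \text{ for } p\ne T,\\[1mm]
\cell(t+1,p)=f\bigl(\cell(t,p-1),\cell(t,p),\cell(t,p+1)\bigr).
\end{array}
\]
We have $y\in L$ if and only if $\cell(T,T)=z$.

Let $n$ be the least number with $2T<2^n$. Our symbols are the elements of $A$
and $S\notin A$. The column $a[t,p]$ is meant to say that $\cell(t,p)=a$. The
environment $\Gamma$ declares the $n$ successor columns of
Section~\ref{sec:succ} and the following ones.

\subsubsection{The Initial Tape:}
We declare $h[0,T]$. For each $j=1,\ldots,n$ we also declare the column with
$\square(0,1-T_j)$ in row $j$ and $\square(0,0)\cap\square(0,1)$ in all other
rows. Its components are the $\square[0,p]$ with $p_j\ne T_j$. Together, these
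$n$ columns have as components exactly the $\square[0,p]$ with $p\ne T$ and
$0\le p<2^n$.

\subsubsection{The Steps:}
For all $a,b,c\in A$, with $d=f(a,b,c)$, we declare the column which has in
every row the intersection of the 32 types
\[
S(t,t')\to S(l,p)\to S(p,r)\to a(t,l)\to b(t,p)\to c(t,r)\to d(t',p),
\]
where $t,t',l,p,r\in\{0,1\}$. To choose a component of this column is to
choose five bits in each row, that is, five $n$-bit numbers. So its components
are exactly
\begin{equation}\label{eq:step}
S[t,t']\to S[l,p]\to S[p,r]\to a[t,l]\to b[t,p]\to c[t,r]\to d[t',p],
\end{equation}
where $0\le t,t',l,p,r<2^n$.

\subsubsection{The Type:}
Let $s^1,\ldots,s^m$ be the declared columns, so $m=2n+1+|A|^3$. Let $\tau$ be
the intersection of the $n$ entries of the column
\[
s^1\to\cdots\to s^m\to z[T,T].
\]
The entries of the $s^j$ have bounded size, and their largest rank is one.
Hence $\tau$ has rank two and is computable in polynomial time. By $(I\cap)$,
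$(E\cap)$ and Fact~\ref{fact:rules}(d), it is inhabited if and only if
$\Gamma\vdash z[T,T]$. The lemma below completes the proof.

\subsection{Correctness of the Reduction}

\begin{lem}
$\Gamma\vdash z[T,T]$ if and only if $\cell(T,T)=z$.
\end{lem}
\paragraph{Proof.}
$(\Rightarrow)$ Take the model with a single world, in which the forced atomic
columns are exactly those of the form $S[k,k+1]$ and those of the form
$a[t,p]$ with $a=\cell(t,p)$. The components of the successor columns and of
the initial tape columns are forced. So is every column~(\ref{eq:step}): if
its six premises are forced, then $t'=t+1$, and $a,b,c$ are the contents of
the cells $p-1,p,p+1$ at time $t$, whence $d=\cell(t',p)$. Thus $\Gamma$ is
forced. By Lemma~\ref{lem:sound} so is $z[T,T]$, which means that
$\cell(T,T)=z$.

\medskip\noindent
$(\Leftarrow)$ By Fact~\ref{fact:rules}(a) and (b), we have $\Gamma\vdash s$
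for every component $s$ of a declared column. We show by induction on
$t=0,\ldots,T$ that
\[
\Gamma\vdash a[t,p]\quad\text{whenever}\quad t\le p\le 2T-t
\ \text{ and }\ a=\cell(t,p).
\]
For $t=0$ this column is a component of an initial tape column. Let $t<T$ and
$t+1\le p\le 2T-t-1$. Consider the component~(\ref{eq:step}) with $t'=t+1$,
$l=p-1$, $r=p+1$, and with $a,b,c$ the contents of the cells $l,p,r$ at time
$t$. All five numbers lie between $0$ and $2T<2^n$. The first three premises
are components of successor columns, and the induction hypothesis applies to
the other three. Fact~\ref{fact:rules}(c) gives $\Gamma\vdash d[t+1,p]$, where
$d=f(a,b,c)=\cell(t+1,p)$. This ends the induction, and the case $t=p=T$ is
$\Gamma\vdash z[T,T]$. \qed

\end{document}
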